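\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{POLYAKOV CONJECTURE FOR ALL ACCESSORY PARAMETERS OF TODA THEORY IN ANY GENUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider classical Toda theory with point sources, whose rank one case is
Liouville theory. We prove the Polyakov relation for arbitrary rank and genus and
for elliptic and parabolic sources of arbitrary strength. In higher rank this
relation reaches only the accessory parameters of spin two. We prove that, for
elliptic sources, the action generates the parameters of all spins when the sources
are split rather than displaced. Finally we extend the relation through the
collisions of apparent singularities, with an application to $2+1$ dimensional
gravity, and work out the $sl(3)$ case with three sources.
\end{abstract}

\section{Introduction}

The accessory parameters of a fuchsian equation are the coefficients which the local
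exponents leave free. For the equation associated with a solution of the Liouville
equation on the sphere, Polyakov conjectured that they are derivatives of the
classical action with respect to the positions of the sources,
\begin{equation}\label{polyakov}
\beta_n=-\frac{1}{2\pi}\frac{\partial S}{\partial x_n}.
\end{equation}
This was proved by Zograf and Takhtajan \cite{ZT} for parabolic singularities. For
general elliptic ones it was proved by Cantini, Menotti and Seminara
\cite{CMS,CMS2}, who derived from it the hamiltonian structure of $2+1$ dimensional
gravity, and by Takhtajan and Zograf \cite{TZ}. Hyperbolic singularities were
treated in \cite{HJ}.

In higher genus the relation is known for compact and punctured surfaces
\cite{ZT,PTT} and for orbifolds \cite{TNA}; the last paper also discusses the
passage to general cone angles. Related results for angles below $\pi$ come from the
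renormalized volume \cite{KS}. Menotti \cite{menotti} treated arbitrary angles on
tori and hyperelliptic surfaces.

In Toda theory one meets a new problem. For $sl(N)$ the fuchsian equation has order
$N$. In genus $g$ with $n$ sources it has
\[
(N^2-1)(g-1)+\tfrac12N(N-1)\,n
\]
accessory parameters, while there are only $3g-3+n$ moduli. Thus for $N>2$ a
relation like (\ref{polyakov}) cannot give them all. Already for $sl(3)$ on the
sphere with three sources there is one accessory parameter and no modulus; Fateev
and Litvinov \cite{FL} raised the question of finding it. For apparent singularities
of higher rank, Choi and Xu \cite{CX} recently stated the expectation that the local
parameters arise by varying the Toda action in the coordinates which describe
collisions.

We shall prove three relations, all valid in arbitrary rank and genus.
\begin{itemize}
\item The first, eq.(\ref{first}), is the Polyakov relation for all moduli, with
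elliptic and parabolic sources of any strength. Its form is the one expected from
the conformal Ward identity.
\item The second, eqs.(\ref{second}) and (\ref{secondsym}), is our main result. When
a source is split into a small cluster, the variation of the action gives the Taylor
coefficients of a chiral field, eq.(\ref{JfromS}), and through them every accessory
parameter of every spin. We know of no earlier relation of this kind for general
sources.
\item The third, eq.(\ref{third}), holds through the collisions of apparent
singularities. It gives a variational description of the kind expected in \cite{CX},
for the equations which come from real Toda solutions.
\end{itemize}
Each of the last two requires all sources to be elliptic. We do not treat hyperbolic
singularities or the positive curvature sign of the equations.

\section{Toda theory in presence of sources}

Let $E$ be a euclidean space with a basis $\alpha_1,\dots,\alpha_l$, let $\omega_i$
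be the dual basis and $\rho=\sum_i\omega_i$. The scalar product is extended
bilinearly to $E\otimes\mathbb C$. In Toda theory the $\alpha_i$ are the simple
roots of a simple Lie algebra, but the three relations use only their linear
independence.

On a compact Riemann surface $X$ of genus $g$ we consider
\begin{equation}\label{toda}
4\partial\bar\partial\Phi=\sum_i\alpha_i\,e^{(\alpha_i,\Phi)}
+4\pi\sum_n\gamma_n\,\delta^2(z-x_n),\qquad\gamma_n\in E,
\end{equation}
where $\Phi$ takes values in $E$ and $\Phi+\rho\ln|dz|^2$ is independent of the
coordinate. For $l=1$, $\alpha_1=1$ this is the Liouville equation as normalized in
\cite{CMS}. We assume
\begin{equation}\label{conditions}
\mu_{in}\equiv1+(\alpha_i,\gamma_n)\geq0,\qquad
4\pi\Big[(2g-2)\rho-\sum_n\gamma_n\Big]=\sum_iA_i\alpha_i,\quad A_i>0 .
\end{equation}
The second condition is necessary, because $A_i$ is the area of the metric
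$e^{(\alpha_i,\Phi)}|dz|^2$. We call the source $x_n$ elliptic if $\mu_{in}>0$ for
all $i$, and parabolic otherwise.

Choose coordinates $z_n$ centered at the $x_n$ and a smooth metric
$\hat g=e^{\hat\phi}|dz|^2$, with curvature $\hat K$ and area element $dA$. In terms
of the scalar $\psi=\Phi-\rho\hat\phi$ the action is
\begin{align}
S[\Phi]=\lim_{\epsilon\to0}\Big\{&\int_{X_\epsilon}\Big(\frac14|\nabla\psi|^2
+\hat K(\rho,\psi)+\frac12\sum_ie^{(\alpha_i,\psi)}\Big)dA\nonumber\\
&+2\pi\sum_n(\gamma_n,\langle\Phi\rangle_n)
-\pi\sum_n(\gamma_n,\gamma_n)\ln\epsilon^2\Big\}.\label{action}
\end{align}
Here $X_\epsilon$ is $X$ without the disks $|z_n|<\epsilon$, and
$\langle\Phi\rangle_n$ is the mean on $|z_n|=\epsilon$ of $\Phi$ written in the
coordinate $z_n$. For Liouville theory on the sphere an integration by parts turns
(\ref{action}) into the action of \cite{CMS}, up to a term independent of the field
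and of the positions.

Under $\hat g\to e^w\hat g$ at fixed $\Phi$ we have $\psi\to\psi-\rho w$ and
$\hat KdA\to(\hat K-\frac12\Delta w)dA$, so that
\begin{equation}\label{weyl}
S\to S-(\rho,\rho)\int\Big(\frac14|\nabla w|^2+\hat Kw\Big)dA .
\end{equation}
The change does not depend on the field or on the sources. Unless otherwise stated
$\hat g$ has constant curvature and unit area.

Following \cite{CMS2} we introduce a background: $\psi=\psi_0+u$, where $\psi_0$ is
smooth outside the sources and equals $\gamma_n\ln|z_n|^2$ near $x_n$. We take $u$
in the Sobolev space $H^1$, and we denote by $\Delta'$ the laplacian with the delta
functions omitted. When the mixed term in $|\nabla\psi|^2$ is integrated by parts,
its boundary contribution cancels $2\pi\sum_n(\gamma_n,\langle u\rangle_n)$ exactly.
Thus $S=c+\frac12\mathcal E(u)$, with $c$ independent of $u$ and
\begin{equation}\label{E}
\mathcal E(u)=\int\Big(\frac12|\nabla u|^2+(j,u)+\sum_iK_ie^{(\alpha_i,u)}\Big)dA .
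\end{equation}
Here $K_i=e^{(\alpha_i,\psi_0)}$, and $j=2\hat K\rho-\Delta'\psi_0$ is smooth with
$\int j\,dA=-\sum_iA_i\alpha_i$.

A change of coordinate $z_n\to z_n'$ adds to $S$ the constant
$-\pi(\gamma_n,\gamma_n+2\rho)\ln|dz'_n/dz_n|^2$, evaluated at $x_n$. This is read
from (\ref{action}) for smooth $u$ and extends to $H^1$ by density.

Existence and uniqueness follow from the variational method, as for the Liouville
equation \cite{troyanov}. The functional $\mathcal E$ is strictly convex, and weakly
lower semicontinuous by Fatou's lemma. It is not identically $+\infty$: near a
parabolic source one can take $u=-2\rho\ln\ln(1/|z_n|)$, which is in $H^1$. If $y_i$
is the mean of $(\alpha_i,u)$, the Poincar\'e and Jensen inequalities give
\begin{equation}\label{coercive}
\mathcal E(u)\geq\frac12\|\nabla u\|_2^2-C\|\nabla u\|_2
+\sum_i(c_ie^{y_i}-A_iy_i),\qquad c_i>0 .
\end{equation}
Hence $\mathcal E$ is coercive and has a unique minimizer, which solves
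(\ref{toda}).

Conversely let $u\in H^1$ be a solution with finite areas. By convexity
$\mathcal E(u+v)\geq\mathcal E(u)$ for bounded $v\in H^1$, and by truncating the
components $(\alpha_i,v)$ the same holds for all $v$. So $u$ is the minimizer. In
particular for $l=1$ we obtain the usual metric with cones and cusps. From now on $S$
is the value of the action on the solution.

We shall often use Trudinger's inequality \cite{trudinger}: $e^{|v|}$ is bounded in
every $L^q$, $q<\infty$, when $v$ ranges in a bounded subset of $H^1(X)$. With
elliptic regularity it shows that $u$ is smooth outside the sources. Near an
elliptic source $K_i\in L^p$ for some $p>1$, so there $u$ is in $W^{2,p}$ and is
continuous.

\section{Polyakov relation in arbitrary genus}

By (\ref{toda}) the energy momentum tensor
\[
T=\frac12(\rho,\partial^2\Phi)-\frac14(\partial\Phi,\partial\Phi)
\]
is holomorphic outside the sources. We call $\beta_n/2$ its residue at $x_n$ in the
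coordinate $z_n$. Since $\hat K$ is constant,
$\hat T=\frac12\partial^2\hat\phi-\frac14(\partial\hat\phi)^2$ is holomorphic
everywhere, and
\begin{equation}\label{Theta}
\Theta=T-(\rho,\rho)\hat T
=\frac12(\rho,\partial^2\psi-\partial\hat\phi\,\partial\psi)
-\frac14(\partial\psi,\partial\psi)
\end{equation}
is a quadratic differential.

Any smooth family of surfaces with marked points and coordinates can be realized
locally on a fixed smooth surface, with the same $x_n$ and $z_n$ for all values of
the parameter $t$. The conformal structure is then
$|dz+(t\nu+O(t^2))d\bar z|^2$, with a Beltrami differential $\nu$ which vanishes near
the sources.

\medskip\noindent{\bf First relation.} {\it Under the conditions (\ref{conditions}),
$S$ is continuously differentiable in every such family and}
\begin{equation}\label{first}
\frac{dS}{dt}\Big|_{t=0}=4\int_X\Theta\,\nu\,d^2z+{\rm c.c.}
\end{equation}

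The proof does not require differentiating the solution, which is what allows us to
include parabolic sources. The constant curvature metrics $\hat g_t$ can be chosen
smooth in $t$. We keep $\psi_0$, and thus $K_i$, fixed. Then $c$, $j$ and the metric
in (\ref{E}) depend smoothly on $t$. With $\dot{\mathcal E}$ the derivative at fixed
$u$, we have
\begin{equation}\label{taylor}
|\mathcal E_t(u)-\mathcal E_0(u)-t\dot{\mathcal E}(u)|\leq Ct^2\mathcal N(u),\qquad
|\dot{\mathcal E}(u)|\leq C\mathcal N(u),
\end{equation}
where $\mathcal N(u)=1+\|u\|_{H^1}^2+\sum_i\int K_ie^{(\alpha_i,u)}dA$.

Let $u_t$ be the minimizer of $\mathcal E_t$. The bound (\ref{coercive}) is uniform
in $t$, so $\mathcal N(u_t)$ is bounded. By (\ref{taylor}),
$\mathcal E_0(u_t)\leq\mathcal E_0(u_0)+C|t|$, and hence $u_t\to u_0$ weakly. The
linear term in (\ref{E}) then converges. The other terms are separately lower
semicontinuous and their sum converges, so each of them converges. It follows that
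$u_t\to u_0$ strongly in $H^1$ and, by Scheff\'e's lemma, that
$K_ie^{(\alpha_i,u_t)}$ converges in $L^1$. Therefore
$\dot{\mathcal E}(u_t)\to\dot{\mathcal E}(u_0)$. Now
\[
\mathcal E_t(u_t)-\mathcal E_0(u_t)\leq\mathcal E_t(u_t)-\mathcal E_0(u_0)
\leq\mathcal E_t(u_0)-\mathcal E_0(u_0),
\]
and both extremes equal $t\dot{\mathcal E}(u_0)+o(t)$. So $dS/dt$ exists and can be
computed at fixed $\psi$. The same convergence shows that it is continuous.

To compute it we write
\[
\frac{d\hat g_t}{dt}=w\,\hat g+h,\qquad
h=e^{\hat\phi}(\nu\,d\bar z^2+\bar\nu\,dz^2).
\]
As $S$ is stationary, the contribution of $w$ may be evaluated at fixed $\Phi$. By
(\ref{weyl}) it is $-(\rho,\rho)\hat K\int w\,dA$, which vanishes because the area is
fixed. In particular on the sphere the choice of the round metric is immaterial. The
traceless part $h$ leaves $dA$ unchanged and varies $\hat K$ by
$\frac12\nabla^a\nabla^bh_{ab}$. It gives
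\begin{align*}
\delta\int\frac14|\nabla\psi|^2dA&=-2\,{\rm Re}\int\nu\,(\partial\psi,\partial\psi)\,d^2z,\\
\delta\int\hat K(\rho,\psi)\,dA&=4\,{\rm Re}\int\nu\,
(\rho,\partial^2\psi-\partial\hat\phi\,\partial\psi)\,d^2z .
\end{align*}
By (\ref{Theta}) the sum is (\ref{first}).

A displacement of $x_n$ corresponds to $\nu=\bar\partial\xi$, where $\xi$ is a cutoff
function equal to $1$ near $x_n$. Since
$\int\Theta\,\bar\partial\xi\,d^2z=-\pi\beta_n/2$, we obtain (\ref{polyakov}) in any
rank and genus.

\section{The accessory parameters of higher spin}

From now on all sources are elliptic. We fix one of them, at $z=0$, with strength
$\gamma$ and $\mu_i=1+(\alpha_i,\gamma)$. The value $\gamma=0$ is allowed. We put
$\mu_*=\min_i\mu_i$ and $u=\Phi-\gamma\ln|z|^2$.

We first show that near the source there is an absolutely convergent expansion
\begin{equation}\label{expansion}
u=u(0)+f(z)+\overline{f(z)}
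+\sum_{a,a'\geq0}\ \sum_{{\bf n}\neq0}c_{aa'{\bf n}}\,z^a\bar z^{a'}|z|^{2{\bf n}\cdot\mu},
\qquad f(z)=\sum_{m\geq1}f_mz^m,
\end{equation}
where ${\bf n}$ runs over $l$-tuples of non-negative integers.

Set $z=Ry$ and $q_i=|y|^{2\mu_i}$. The equation becomes
\[
\Delta_yu=|y|^{-2}\sum_i\alpha_iR^{2\mu_i}q_i\,e^{(\alpha_i,u)} .
\]
Consider the Banach algebra of power series in $y,\bar y,q_1,\dots,q_l$ with
absolutely summable coefficients. On monomials with ${\bf n}\neq0$ define
\[
\mathcal G(y^a\bar y^{a'}q^{\bf n})=
\frac{y^a\bar y^{a'}q^{\bf n}-y^{(a-a')_+}\bar y^{(a'-a)_+}}
{4(a+{\bf n}\cdot\mu)(a'+{\bf n}\cdot\mu)} .
\]
This operator has norm at most $1/(2\mu_*^2)$. It inverts $|y|^2\Delta_y$ with zero
boundary values on $|y|=1$.

Let $U_0$ be the harmonic function equal to $u$ on $|y|=1$. As $R\to0$, both $u-u(0)$
and $\Delta_yu$ tend to zero uniformly on $\frac12\leq|y|\leq2$. Hence $u-u(0)\to0$
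in $C^1$ on the unit circle, and $U_0-u(0)\to0$ in the algebra. For small $R$ the map
\[
U\mapsto U_0+\sum_i\alpha_iR^{2\mu_i}\mathcal G\big(q_ie^{(\alpha_i,U)}\big)
\]
is therefore a contraction of the unit ball around $u(0)$. Its fixed point $U$ is
real, has the form (\ref{expansion}), and solves the same Dirichlet problem as $u$.
Multiplying the difference of the two equations by $U-u$ and using the monotonicity
of the exponential we find $\int|\nabla(U-u)|^2\leq0$. Thus $U=u$, which proves
(\ref{expansion}).

We define the chiral field
\begin{equation}\label{J}
J(z)=\frac\gamma z+f'(z).
\end{equation}
It determines all the conserved currents. Indeed let
$W=W(\partial\Phi,\partial^2\Phi,\dots)$ be a differential polynomial which is
holomorphic on the solution. In (\ref{expansion}) replace $\bar z$ by an independent
variable $\tilde z$. Then $W$ becomes a holomorphic function of
$(\ln z,\ln\tilde z)$ on a product of half planes. Its derivative in $\tilde z$
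vanishes when $\ln\tilde z=\overline{\ln z}$, hence identically. Letting
$\tilde z\to0$ we find
\begin{equation}\label{WJ}
W(z)=W(J,J',\dots).
\end{equation}
Analytic continuation then determines $W$ on the whole surface. For $W=T$ this gives
$\beta=-(\gamma,f_1)$.

For a simple Lie algebra the currents are given by the Miura transformation
\cite{DS,FL,KLNW}. We recall it for $sl(N)$. Let $h_1,\dots,h_N$ be the weights of
the vector representation, with $\alpha_j=h_j-h_{j+1}$. The fuchsian operator is
\begin{equation}\label{miura}
\big(\partial+(h_N,\partial\Phi)\big)\cdots\big(\partial+(h_1,\partial\Phi)\big)
=\partial^N+\sum_{k=2}^NW_k\,\partial^{N-k}.
\end{equation}
Its coefficients are holomorphic because of (\ref{toda}) and of the operator identity
\[
\big(\partial+(h_{j+1},\partial\Phi)\big)e^{(\alpha_j,\Phi)}
=e^{(\alpha_j,\Phi)}\big(\partial+(h_j,\partial\Phi)\big).
\]
By (\ref{WJ}) we may replace $\partial\Phi$ by $J$ in (\ref{miura}). To obtain all
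accessory parameters it is thus enough to obtain the $f_m$.

To this end we replace the source $\gamma$ by a cluster. Take finitely many distinct
points $w_b$, with $|w_b|\leq1$, and elliptic strengths $\lambda_b$ with
$\sum_b\lambda_b=\gamma$. The multipole moments of the cluster are
\[
M_k=\sum_b\lambda_bw_b^k .
\]
Let $S(\zeta)$ be the action with the sources $\lambda_b$ at $z=\zeta w_b$, defined
with the coordinates $z-\zeta w_b$. The other sources are unchanged, and so are the
$A_i$.

\medskip\noindent{\bf Second relation.} {\it Let $m\geq1$ and suppose that $M_k=0$
for $1\leq k<m$. Then there is $\delta>0$ such that, as $s\to0$,
\begin{equation}\label{second}
\frac1{2\pi i}\oint_{|\zeta|=s}S(\zeta)\frac{d\zeta}{\zeta^{m+1}}
=2\pi(M_m,f_m)+O(s^\delta).
\end{equation}
If the cluster is invariant under the rotation by $2\pi/m$, then
\begin{equation}\label{secondsym}
S(\zeta)=S_0(|\zeta|)+2\pi\big[(M_m,f_m)\zeta^m+{\rm c.c.}\big]
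+O(|\zeta|^{m+\delta}),
\end{equation}
where $S_0$ is the mean of $S$ over the phase of $\zeta$.}
\medskip

The $\lambda_b$ need not be small, and no non-resonance condition is imposed on the
$\mu_i$. For a cluster consisting of the single point $w=1$, with $m=1$, we recover
(\ref{polyakov}).

For the general accessory parameter, place the strength $-\omega_i/2$ at each root of
$z^m=t_{im}$ and leave $\gamma+m\omega_i/2$ at the origin. These sources are elliptic
for every $i$ and $m$. We define the derivative at $t_{im}=0$ symmetrically, by
\[
S(t)-S(-t)=2\Big(t\,\frac{\partial S}{\partial t}+{\rm c.c.}\Big)+o(|t|),
\]
which removes the non-analytic term $S_0$. By (\ref{secondsym}) this derivative
exists and equals $-\pi m(\omega_i,f_m)$. Therefore
\begin{equation}\label{JfromS}
J(z)=\frac\gamma z-\frac1\pi\sum_{i=1}^l\sum_{m\geq1}
\alpha_i\,\frac{\partial S}{\partial t_{im}}\,z^{m-1}.
\end{equation}
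Together with (\ref{WJ}), this expresses every Laurent coefficient of every current
as a universal polynomial in $\gamma$ and finitely many first derivatives of the
action.

\section{Splitting of a source}

We now prove the second relation. For metrics of constant curvature the merging of
cone points was analyzed by Mazzeo and Zhu \cite{MZ}, who obtained expansions in
non-integer powers of the size of the cluster. Such powers are the difficulty here.
The response of the field to the cluster involves $s^{2\mu_i}$, which can be much
larger than the term $s^m$ that we want. We shall isolate this response in an exact
formula, and then show that it depends very weakly on the orientation of the cluster.

\subsection{Comparison of two configurations}

Let $D$ be a coordinate disk and $\chi$ a smooth radial function supported in $D$,
equal to $1$ for $|z|\leq R_0$. Consider two configurations which agree outside $D$.
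Inside $D$ they have sources $(\gamma_a,x_a)$ and $(\lambda_b,y_b)$ respectively, all
in $|z|<R_0$ and with the same total strength. Put
\[
\Gamma=\sum_a\gamma_a\ln|z-x_a|^2,\qquad
\mathcal C=2\pi\sum_{a<a'}(\gamma_a,\gamma_{a'})\ln|x_a-x_{a'}|^2,
\]
and let $\Gamma',\mathcal C',S'$ refer to the second configuration. By (\ref{weyl})
we may compute $S'-S$ with a metric $\hat g$ equal to $|dz|^2$ on $D$ and to
$|dz_n|^2$ near the other sources. We omit $dA$ from the integrals.

Let $\psi$ be the solution for the first configuration. We define
\[
V_i=e^{(\alpha_i,\psi)},\qquad u=\psi-\Gamma\ \hbox{ in }D,\qquad
\sigma=\chi\,(\Gamma'-\Gamma),\qquad\varpi=\Delta'\sigma .
\]
The function $\varpi$ is smooth and supported where $\chi$ varies. Green's theorem
gives
\begin{equation}\label{green}
\int\sum_iV_i\,(\alpha_i,\sigma)=\int(\sigma,\Delta u)=\int(\varpi,u)+4\pi\Lambda,
\end{equation}
where
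\[
\Lambda=\sum_b(\lambda_b,u(y_b))-\sum_a(\gamma_a,u(x_a)).
\]
It also gives $\int(\varpi,\Gamma)=0$. In fact this integral reduces to the Green
flux of the pair $\Gamma$, $\Gamma'-\Gamma$ through $|z|=R_0$. Both functions are
harmonic in the exterior of this circle in $\mathbb C$, and
$\Gamma'-\Gamma=O(1/|z|)$, so the flux vanishes.

Let $Q[\psi]$ be the part of $2S$ made of the gradient term and of the second line of
(\ref{action}). Integrating by parts, and using (\ref{expansion}) on the small
circles, we have
\[
Q[\psi]=-\frac12\int(\psi,\Delta'\psi)+2\pi\sum_n(\gamma_n,\psi_n),
\]
where $\psi_n$ is the limit of $\psi-\gamma_n\ln|z_n|^2$ at $x_n$. The same formula
applies to $\psi+\sigma$ with the second set of sources. Hence
\begin{align*}
Q'[\psi+\sigma]-Q[\psi]-2(\mathcal C'-\mathcal C)
&=2\pi\Lambda-\frac12\int\big[(\sigma,\Delta u)+(\varpi,\Gamma+u+\sigma)\big]\\
&=-\int\Big(\varpi,u+\frac\sigma2\Big).
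\end{align*}
The fields admissible for the second configuration are $\psi+\sigma+v$ with
$v\in H^1$. Adding $v$ changes $Q'$ by
$\int[\frac12|\nabla v|^2-(v,\Delta'\psi+\varpi)]$, and
$\Delta'\psi=\sum_i\alpha_iV_i+2\hat K\rho$. Including the curvature and exponential
terms we reach
\begin{multline}\label{compare1}
2(S'-\mathcal C')-2(S-\mathcal C)=-\int\Big(\varpi,u+\frac\sigma2\Big)\\
+\min_v\int\Big[\frac12|\nabla v|^2-(\varpi,v)
+\sum_iV_i\big(e^{(\alpha_i,\sigma+v)}-1-(\alpha_i,v)\big)\Big].
\end{multline}
With $e_2(x)=e^x-1-x$, eq.(\ref{green}) turns this into
\begin{equation}\label{compare2}
(S'-\mathcal C')-(S-\mathcal C)=2\pi\Lambda+\frac12\mathcal R,
\end{equation}
\begin{equation}\label{R}
\mathcal R=-\frac12\int(\varpi,\sigma)+\min_v\int\Big[\frac12|\nabla v|^2-(\varpi,v)
+\sum_iV_i\,e_2\big((\alpha_i,\sigma+v)\big)\Big].
\end{equation}

We apply this with $\Gamma=\gamma\ln|z|^2$, $y_b=\zeta w_b$ and $\zeta=se^{i\theta}$.
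Then $\mathcal C=0$, and $\mathcal C'$ does not depend on $\theta$. By
(\ref{expansion}), the Fourier coefficients of $\Lambda$ in $\theta$ satisfy
\begin{equation}\label{Lambda}
\Lambda_m=s^m\big[(M_m,f_m)+O(s^{2\mu_*})\big],\qquad
\sum_{|k|>m}|\Lambda_k|=O(s^{m+1}).
\end{equation}
We shall prove that, for some $\eta>0$, those of $\mathcal R$ satisfy
\begin{equation}\label{goal}
\sum_{|k|\geq m}|\mathcal R_k|=O(s^{m+m\eta}).
\end{equation}
Equations (\ref{compare2}), (\ref{Lambda}) and (\ref{goal}) give (\ref{second}), with
$\delta=\min(1,2\mu_*,m\eta)$. They also give (\ref{secondsym}), because for a
symmetric cluster $S$ contains only Fourier modes which are multiples of $m$.

\subsection{Rotation by a complex angle}

To prove (\ref{goal}) we continue $\mathcal R$ to complex $\theta$, spreading the
rotation evenly over all the scales between the size of the cluster and a fixed
radius. The idea is borrowed from the complex translations of Combes and Thomas
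\cite{CT} and of McBryan and Spencer \cite{MS}.

Choose $p>1$ such that $p(\alpha_i,\gamma_n)>-1$ and $p(\alpha_i,\lambda_b)>-1$ for
all indices. Then choose $0<\eta<1$ such that
\begin{equation}\label{eta}
m\eta<\mu_*-1+\frac1p .
\end{equation}
Fix a small $R<R_0$ and set
\[
\varepsilon=s^{m\eta},\qquad L=\ln\frac R{2s},
\]
with $s$ so small that $L\geq2\pi$. Constants below are independent of $s$ and
$\theta$.

Let $\kappa(r)$ equal $1$ for $r\leq2s$, $\ln(R/r)/L$ for $2s\leq r\leq R$, and $0$
for $r\geq R$. For real $\theta$ we change variables in (\ref{R}) by
\[
re^{i\vartheta}\mapsto re^{i(\vartheta+\theta\kappa(r))}.
\]
This map is bi-Lipschitz and preserves the area. We denote the transformed functions
by $V_i^\theta,\sigma^\theta,\varpi^\theta$. The Dirichlet form becomes a form
$B_\theta$, which differs from it only on $2s<r<R$. There, with $x=\ln r$, it reads
\[
\int\Big[\Big(v_x+\frac\theta Lv_\vartheta,\,v_x+\frac\theta Lv_\vartheta\Big)
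+(v_\vartheta,v_\vartheta)\Big]dx\,d\vartheta .
\]

We now let $\theta$ vary in the rectangle
\begin{equation}\label{rectangle}
|{\rm Re}\,\theta|<2\pi,\qquad|{\rm Im}\,\theta|<(1-\eta)L .
\end{equation}
From the definition of $\kappa$ we have there
\begin{equation}\label{twoineq}
re^{\kappa|{\rm Im}\,\theta|}\leq R\quad(r\leq R),\qquad
\frac sr\,e^{(1-\kappa)|{\rm Im}\,\theta|}\leq\frac12\Big(\frac{2s}r\Big)^\eta
\quad(r\geq2s).
\end{equation}

For $r<R$, the function $V_i^\theta$ is obtained from (\ref{expansion}) by replacing
$z$ and $\bar z$ with $re^{\pm i(\vartheta+\theta\kappa)}$, while $|z|=r$ is
unchanged. By the first inequality in (\ref{twoineq}) the series still converges, and
its non-constant part is uniformly small if $R$ is small. We fix $R$ so that
\begin{equation}\label{Vbounds}
|V_i^\theta|\leq2V_i,\qquad{\rm Re}\,V_i^\theta\geq\frac12V_i .
\end{equation}
The ratio $V_i^\theta/V_i$ is holomorphic in $\theta$ with values in $L^\infty$.

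For $r\leq2s$ the function $\sigma^\theta=\sum_b\lambda_b\ln|1-sw_b/z|^2$ does not
depend on $\theta$. For $r>2s$, since the lower moments vanish,
\[
\sigma^\theta=-\chi\sum_{k\geq m}\frac1k\Big(\frac sr\Big)^k
\Big[M_ke^{ik((1-\kappa)\theta-\vartheta)}
+\bar M_ke^{-ik((1-\kappa)\theta-\vartheta)}\Big].
\]
By the second inequality in (\ref{twoineq}) this is holomorphic in $\theta$ and
bounded by $C(s/r)^{m\eta}$. In the same way $|\varpi^\theta|\leq C\varepsilon$. It
follows that
\begin{equation}\label{small}
\big\|V_i^\theta\big(e^{(\alpha_i,\sigma^\theta)}-1\big)\big\|_p\leq C\varepsilon,
\qquad
\big\|V_i^\theta\,e_2\big((\alpha_i,\sigma^\theta)\big)\big\|_p\leq C\varepsilon^2 .
\end{equation}
On $r>2s$ these bounds hold because $r^{2\mu_i-2-2m\eta}$ is in $L^p$, by
(\ref{eta}). On $r\leq2s$ we have
\[
|V_i^\theta|\,e^{(\alpha_i,\sigma^\theta)}\leq
C\prod_b|z-sw_b|^{2(\alpha_i,\lambda_b)} .
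\]
Rescaling $z$ by $s$ shows that on this disk $V_i^\theta e^{(\alpha_i,\sigma^\theta)}$,
$V_i^\theta$ and $V_i^\theta\sigma^\theta$ all have $L^p$ norm
$O(s^{2\mu_i-2+2/p})$. This is $O(\varepsilon^2)$, again by (\ref{eta}).

The stationarity equation for the transformed functional is
\begin{equation}\label{stationary}
\mathcal K_\theta v=\varpi^\theta-\sum_i\alpha_iV_i^\theta
\Big[\big(e^{(\alpha_i,\sigma^\theta)}-1\big)e^{(\alpha_i,v)}
+e_2\big((\alpha_i,v)\big)\Big].
\end{equation}
Here $v$ is complex, and $\mathcal K_\theta:H^1\to H^{-1}$ is the operator of the
bilinear form
\[
B_\theta(v,v')+\sum_i\int V_i^\theta(\alpha_i,v)(\alpha_i,v').
\]
Write $\theta/L=\tau_1+i\tau_2$, so that $|\tau_1|\leq1$ and $|\tau_2|\leq1-\eta$. On
the annulus the real part of the integrand of $B_\theta(v,\bar v)$ is
\[
|v_x+\tau_1v_\vartheta|^2+(1-\tau_2^2)|v_\vartheta|^2 .
\]
With (\ref{Vbounds}) and the Poincar\'e inequality this gives
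${\rm Re}\,\langle\mathcal K_\theta v,\bar v\rangle\geq c\|v\|^2_{H^1}$. By the
Lax--Milgram lemma $\mathcal K_\theta^{-1}$ exists and is uniformly bounded. It is
holomorphic in $\theta$.

Since $L^{p'}\subset H^{-1}$ for every $p'>1$, we can estimate the right hand side of
(\ref{stationary}) by (\ref{small}) and the inequalities of H\"older and Trudinger.
On a ball $\|v\|_{H^1}\leq d\leq1$ its $H^{-1}$ norm is at most $C(\varepsilon+d^2)$,
and its Lipschitz constant is at most $C(\varepsilon+d)$. Taking for $d$ a large
fixed multiple of $\varepsilon$, we obtain a contraction for small $s$. The iterates
starting from $v=0$ are holomorphic in $\theta$ and converge uniformly. So
(\ref{stationary}) has a solution $v_\theta$, holomorphic in the rectangle
(\ref{rectangle}), with $\|v_\theta\|_{H^1}\leq C\varepsilon$.

For real $\theta$ this solution is real, and by convexity it is the minimizer.
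Substituting it in the transformed functional we therefore obtain a holomorphic
continuation of $\mathcal R(\theta)$. The identity
\[
e_2(x+y)=e_2(x)+(e^x-1)(e^y-1)+e_2(y)
\]
and the bounds above show that every term is of second order:
\[
|\mathcal R(\theta)|\leq C\varepsilon^2\qquad\hbox{in the whole rectangle.}
\]

Finally $\mathcal R(\theta+2\pi)=\mathcal R(\theta)$ for real $\theta$, and thus
wherever both sides are defined. In the integral over $[-\pi,\pi]$ which defines
$\mathcal R_k$ we can then move the contour to the lower or upper side of the
rectangle, according to the sign of $k$. This gives
\[
|\mathcal R_k|\leq C\,s^{2m\eta}\Big(\frac{2s}R\Big)^{(1-\eta)|k|}.
\]
The sum over $|k|\geq m$ is $O(s^{2m\eta+(1-\eta)m})$. This is (\ref{goal}), and the
second relation is proved.

\section{Apparent singularities and $2+1$ dimensional gravity}

A source is an apparent singularity when all the $(\alpha_i,\gamma)$ are non-negative
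integers. Any set of such sources in $D$ is described by monic polynomials
$F_1,\dots,F_l$. We write
\[
\Gamma=\Gamma_0+\sum_i\omega_i\ln|F_i|^2,
\]
where $\Gamma_0$ contains fixed elliptic sources and all the points lie in $|z|<R_0$.
Coincident sources count as a single source, both in $S$ and in $\mathcal C$. As for
vortices, whose analogy with the present problem was pointed out in \cite{CM}, the
good coordinates are the coefficients of the polynomials.

\medskip\noindent{\bf Third relation.} {\it The function $S-\mathcal C$ is real
analytic in the coefficients of the $F_i$, also where the roots meet each other or
the fixed sources. Its variation is
\begin{equation}\label{third}
\delta(S-\mathcal C)=-2\pi\sum_i\ \sum_{F_i(x)=0}\mathop{\rm Res}_{z=x}
\Big[(\omega_i,J_x-\partial\Gamma)\frac{\delta F_i}{F_i}\Big]+{\rm c.c.},
\end{equation}
where $J_x$ is the chiral field (\ref{J}) at $x$.}
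\medskip

To prove it we use (\ref{compare1}) with polynomials $\tilde F_i$ close to the $F_i$,
so that $\sigma=\chi\sum_i\omega_i\ln|\tilde F_i/F_i|^2$. For $|z|\leq R_0$ we have
\[
V_ie^{(\alpha_i,\sigma)}=|\tilde F_i|^2e^{(\alpha_i,\Gamma_0+u)},
\]
which is a polynomial in the coefficients and their conjugates with values in $L^p$.
For $|z|\geq R_0$ there are no roots, and $\sigma$ and $\varpi$ are analytic in the
coefficients. By Trudinger's inequality the functional in (\ref{compare1}) is thus
real analytic in $(\tilde F,v)$. Its hessian in $v$ is coercive, so the analytic
implicit function theorem gives the first statement.

At $\tilde F=F$ the minimizer is $v=0$. Put $G_i=\delta F_i/F_i$ and
$u_i=(\omega_i,u)$, so that $\Delta u_i=V_i$. Then (\ref{compare1}) gives
\[
2\,\delta(S-\mathcal C)=\sum_i\int\big[\chi G_i\,\Delta u_i
-u_i\,\Delta'(\chi G_i)\big]+{\rm c.c.}
\]
By Green's theorem the integral is the limit of the sum of the terms
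$-\oint(G_i\partial_ru_i-u_i\partial_rG_i)\,r\,d\vartheta$ on small circles around
the roots. Insert the expansion (\ref{expansion}) at a root $x$. A term $(z-x)^{-m}$
of $G_i$ survives in the limit only against the term $(z-x)^m$ of $u_i$, and gives
$-4\pi m$ times its coefficient. The derivative of the holomorphic part of $u$ at $x$
is $J_x-\partial\Gamma$, so we obtain (\ref{third}).

Collisions of apparent singularities occur in $2+1$ dimensional gravity. Consider $N$
particles in an open universe, with distinct positions $z_n$, momenta $P_n$ obeying
$\sum_nP_n=0$, masses $4\pi\mu_n>0$ and total energy $4\pi\mu$, where
$\sum_n\mu_n<\mu<1$. When $\sum_nP_nz_n\neq0$, the equation
\[
\sum_n\frac{P_n}{z-z_n}=\Big(\sum_nP_nz_n\Big)\frac{F(z)}{\prod_n(z-z_n)}
\]
defines a monic polynomial $F$ of degree $N-2$. In the maximal slicing gauge the
hamiltonian constraint is the Liouville equation, with strength $\mu_n-1$ at $z_n$,
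strength $1$ at the roots $z_B$ of $F$, and
\[
\Phi=-(2-\mu)\ln|z|^2-H+o(1)
\]
at infinity. It was shown in \cite{CMS} that $H$ is the hamiltonian of the reduced
dynamics. The equations of motion there are written in terms of the individual $z_B$
and of their accessory parameters. They lose their meaning when two $z_B$ coincide or
when one of them meets a particle.

In fact $H$ is real analytic across these configurations. Put
$a=\mu-\sum_n\mu_n$ and define $u$ by
\[
e^\Phi=\frac{K\,e^u}{(1+|z|^2)^2},\qquad
K=|F|^2(1+|z|^2)^{a+2}\prod_n|z-z_n|^{2\mu_n-2}.
\]
Then $H=-u(\infty)$, and on the round sphere
\[
(1+|z|^2)^2\Delta u=Ke^u-4a,
\]
with $K\in L^p$ for some $p>1$. To move the particles we pull back by
$z\mapsto z+\sum_nt_n\xi_n(z)$, where $\xi_n$ is a cutoff equal to $1$ near $z_n$ and
to $0$ near the other particles. The equation then becomes a map $W^{2,p}\to L^p$
which is real analytic in $u$, in the $t_n$ and in the coefficients of $F$. Its
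linearization is Fredholm of index zero, and it is injective because $K>0$ almost
everywhere. The implicit function theorem shows that $H$, and with it the hamiltonian
vector field, is real analytic on the whole region where the $z_n$ are distinct and
$\sum_nP_nz_n\neq0$.

\section{An example: the three source case}

We return to $sl(3)$ on the sphere, with sources at $0,1,\infty$. In the operator
$\partial^3+W_2\partial+W_3$ the exponents fix $W_2$, and they fix $W_3$ up to a
multiple of $z^{-2}(z-1)^{-2}$. As accessory parameter we can therefore take the
coefficient $\beta^{(3)}$ of $z^{-2}$ in the Laurent expansion of $W_3$ at the origin.

Let $\gamma$ be the strength at the origin and $a_j=(h_j,\gamma)$. The function $W_3$
is obtained by applying (\ref{miura}) to the constant $1$. Using
$(h_j,J)=a_j/z+(h_j,f_1)+O(z)$ we find $\beta^{(3)}=(\lambda,f_1)$, where
\[
\lambda=a_2(a_3-1)h_1+a_1(a_3-1)h_2+a_1(a_2-1)h_3 .
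\]
Choose a real $c\neq0$ such that $c\lambda$ and $\gamma-c\lambda$ are elliptic, as is
the case for small $c$. Let $S(t)$ be the action with the strength $c\lambda$ moved
from the origin to $z=t$. Then (\ref{secondsym}) with $m=1$ gives, for every such $c$,
\begin{equation}
\beta^{(3)}=\frac1{2\pi c}\,\frac{\partial S}{\partial t}\Big|_{t=0},
\end{equation}
with the symmetric derivative. This is the Polyakov relation for the accessory
parameter of the $sl(3)$ three point problem.

\end{document}
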